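# SU(3) Rate Sum Rules for Charm Decay at Any Multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a rate sum rule for $D$ decays to any number of mesons that is broken only at second order in the strange quark mass spurion. It is written directly for $K_{\rm S}$, $K_{\rm L}$, $\pi^0$, $\eta$ and $\eta'$, and needs neither strong phases nor flavor tagging of neutral kaons. We then prove that, apart from isospin relations, flavor SU(3) implies no other linear rate sum rule at this order and none at any higher order. This completeness proof covers any number of distinguishable meson nonets, of which at most one is observed in the $K_{\rm S}$, $K_{\rm L}$ basis. Explicit $D\to PPP$ sum rules are given, together with a $D\to PV$ relation that reaches third order by using interference terms.

## 1 Introduction

Flavor SU(3) is badly broken in individual charm decay rates, but much less so in certain sums of them. For rates $\hat\Gamma$ with CKM factors removed, the $D^0$ data give [1]

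$$
\frac{\hat\Gamma(K^+K^-)}{\hat\Gamma(\pi^+\pi^-)}=2.81\pm0.06,\qquad 
\frac{\hat\Gamma(K^+\pi^-)+\hat\Gamma(K^-\pi^+)}{\hat\Gamma(K^+K^-)+\hat\Gamma(\pi^+\pi^-)}=0.84\pm0.01 . \tag{1}
$$

Both ratios equal one in the symmetry limit. The first is corrected at first order in the breaking parameter $\varepsilon\sim0.2$, and the second only at $\mathcal O(\varepsilon^2)$.

Grossman and Robinson [2] enumerated the second order sum rules for $D\to PP$ and $D\to PV$, where $P$ is a pseudoscalar and $V$ a vector meson. They did so by tabulating the SU(3) invariants through first order and computing a kernel. Later work has mostly used the U-spin subgroup. Its amplitude sum rules are now known to all orders [3], and Gronau obtained second order relations among two-body $K_{\rm S}$–$K_{\rm L}$ asymmetries [4].

The closest result to ours is the master sum rule of Gavrilova, Grossman, Papiri and Schacht [1]. In any U-spin system, the Cabibbo-favored (CF), singly Cabibbo-suppressed (SCS) and doubly Cabibbo-suppressed (DCS) rates obey

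$$
\sum\hat\Gamma_{\rm CF}+\sum\hat\Gamma_{\rm DCS}-\sum\hat\Gamma_{\rm SCS}=\mathcal O(\varepsilon^2). \tag{2}
$$

Further U-spin rate sum rules are constructed in Refs. [5, 6].

Two problems remain. First, eq. (2) needs the CF and DCS rates separately, whereas the two amplitudes interfere when a neutral kaon is detected as $K_{\rm S}$ or $K_{\rm L}$ [7]. Second, the constructions of Refs. [1, 5] are not claimed to be complete. The full SU(3) might supply more sum rules as the multiplicity grows, or more accurate ones.

In this paper we address both problems. We show that for any fixed set of meson charges

$$
\boxed{\;\sum_{D,f}(-1)^{n_{\rm S}}\,(-\tan^2\theta_C)^{-r}\;\Gamma(D\to f)=\mathcal O(\varepsilon^2)\;} \tag{3}
$$

Here $n_{\rm S}$ is the number of $K_{\rm S}$ in $f$, and $r$ is the change of strangeness counted without the $K_{\rm S}$ and $K_{\rm L}$. This one formula contains eq. (2) for mesons, and every rate sum rule of Ref. [2] that does not follow from isospin or kaon mixing alone. Under the conditions of Sec. 4, we prove that SU(3) yields nothing further at any multiplicity, and that second order is optimal.

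Section 2 sets up the spurion expansion in terms of quark lines. We derive eq. (3) and its three-body cases in Sec. 3, and treat completeness in Sec. 4. The combinatorial part of the proof is given in an appendix.

## 2 Framework

### 2.1 Amplitudes and Notation

The final state has $N$ *slots*, each holding one meson of a nonet with given momentum and helicity. The meson $q_i\bar q_k$ is represented by the matrix unit $E_{ik}$. For example,

$$
K^0=E_{ds},\quad \bar K^0=E_{sd},\quad \pi^0=\frac{E_{uu}-E_{dd}}{\sqrt2},\quad \eta_8=\frac{{\rm diag}(1,1,-2)}{\sqrt6},\quad \eta_1=\frac{\mathbf 1}{\sqrt3}.
$$

We use pseudoscalar names for a general nonet, and write $X_j$ for the matrix in slot $j$. As in Ref. [2], phase space is divided out, so that $\Gamma=|A|^2$.

The slots are *distinguishable* if Bose symmetry does not constrain the amplitude at the chosen kinematic point. This is so for $PV$, and for $N\ge3$ at generic momenta, but not for $PP$.

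### 2.2 Effective Hamiltonian

We neglect $V_{ub}V_{cb}^*$, $D^0$ mixing and kaon CP violation, and set $\lambda=\tan\theta_C$. Up to a common factor, the coefficients $V_{uq_1}V^*_{cq_2}$ form the matrix

$$
h=h_{-1}+\lambda h_0+\lambda^2h_{+1},\qquad h_{-1}=E_{ds},\quad h_0=E_{ss}-E_{dd},\quad h_{+1}=-E_{sd}. \tag{4}
$$

The spectator flavor $q$ and the $u$ quark from the weak vertex are combined into $X_0=E_{qu}$.

A mode that changes strangeness by $m$ arises only from $h_m$. Its amplitude is therefore $A=\lambda^{1+m}a$, where the CKM-free amplitude $a$ is obtained by setting $\lambda=1$.

### 2.3 SU(3) Breaking

We take the spurion to be $\varepsilon M$ with $M=E_{ss}$. Its trace part only redefines lower order terms.

The SU(3) invariants of a set of matrices are spanned by products of traces [8]. Such a product is a quark-line *diagram* [9]: each row index of $X_0,h,X_1,\dots,X_N$ is joined to one column index by a line that equates their flavors. A line containing $M$ is *marked*, and its flavor must be $s$.

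Let $V_n$ be the real span of the diagrams with at most $n$ marks. Then

$$
a=a_0+\varepsilon a_1+\varepsilon^2a_2+\dots, \tag{5}
$$

where $a_n$ is an arbitrary complex combination of elements of $V_n$. Since $M$ and $\mathbf 1-M$ project a line onto $s$ and onto $(u,d)$, the union $V_\infty$ contains everything allowed by isospin and strangeness.

### 2.4 Mixing

The isoscalar mass eigenstates are

$$
\eta=\cos\theta\,\eta_8-\sin\theta\,\eta_1,\qquad \eta'=\sin\theta\,\eta_8+\cos\theta\,\eta_1 .
$$

Following Ref. [2], we treat the angle of each nonet as a fixed number.

A slot is *tagged* if its neutral kaons are observed as $K^0$ and $\bar K^0$. It is *untagged* if they are observed as

$$
K_{\rm S}=(\bar K^0-K^0)/\sqrt2,\qquad K_{\rm L}=(\bar K^0+K^0)/\sqrt2. \tag{6}
$$

Charge conjugation acts by transposition, so this $K_{\rm S}$ is CP even. The labels S and L are interchanged relative to Ref. [2].

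### 2.5 Formal Sum Rules

A real linear combination of rates equals $C(a,a^*)$ for a real symmetric bilinear form $C$. Its coefficients may depend on $\lambda$ and $\theta$, but not on $\varepsilon$ or on hadronic parameters.

We call $C$ a sum rule *of order $k$* if it is $\mathcal O(\varepsilon^k)$ for every amplitude (5). Keeping only $a_i$ and $a_j$ shows that this is equivalent to

$$
C(V_i,V_j)=0\quad\text{for all } i+j<k. \tag{7}
$$

We call $C$ *exact* if it vanishes on $V_\infty$. The exact sum rules are those that follow from isospin and strangeness alone.

## 3 Mass Basis Sum Rules

### 3.1 Rotations in the $d$–$s$ Plane

Let $\tau_1=E_{ds}+E_{sd}$ and $\tau_3=E_{dd}-E_{ss}$. Write $A(h)$ for the vector of all decay amplitudes computed with a given matrix $h$. For a Hermitian operator $O$ on the decay modes, define $G_O(h)=A(h)^\dagger O A(h)$.

**Lemma.** *If $O$ commutes with real rotations of $d$ into $s$, then*

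$$
Q_O\equiv G_O(\tau_1)-G_O(\tau_3)=\mathcal O(\varepsilon^2). \tag{8}
$$

*Proof.* $G_O$ is unchanged when $h$ and $M$ are rotated together. Write $M=(\Pi-\tau_3)/2$, where $\Pi=E_{dd}+E_{ss}$ is invariant.

A rotation by $\pi/2$ reverses both $\tau_1$ and $\tau_3$, and $G_O$ is even in $h$. For $h=\tau_1$ or $\tau_3$, the term linear in the $\tau_3$ part of $M$ therefore vanishes. Through first order, what remains is invariant under rotations of $h$ alone. A rotation by $\pi/4$ takes $\tau_3$ to $\pm\tau_1$, which gives eq. (8). ∎

The use of a $d\leftrightarrow s$ symmetry to remove first order terms follows Refs. [1, 4]. The additional observation needed here is that the matrix $K_{\rm S}$ is itself invariant under these rotations.

### 3.2 The General Sum Rule

Fix the meson charges $q=(q_1,\dots,q_N)$. If their sum is zero, the initial state is $D^0$. If it is one, we sum over $D^+$ and $D_s^+$. Define

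$$
\Sigma_q=\sum_{D,f}(-1)^{n_{\rm S}}(-\lambda^2)^{-r}\,\Gamma(D\to f), \tag{9}
$$

where $f$ runs over all final states with charges $q$. Here $r$ is the strangeness of $f$, omitting any $K_{\rm S}$ and $K_{\rm L}$, minus that of $D$.

**Theorem 1.** *For every $N$, every $q$ and every choice of tagged and untagged slots, $\Sigma_q=\mathcal O(\varepsilon^2)$.*

*Proof.* Let $O$ be the projector onto charges $q$, multiplied by $1-2|K_{\rm S}\rangle\langle K_{\rm S}|$ in each untagged slot. Its nonzero eigenvalues are $(-1)^{n_{\rm S}}$, and it satisfies the hypothesis of the Lemma.

In the flavor basis, $O$ exchanges $K^0$ and $\bar K^0$ in every untagged slot. It thus pairs a mode $f$ with a mode $\tilde f$, and their strangeness changes obey $m+\tilde m=2r$. Since $r$ does not depend on the untagged kaons, we may evaluate eq. (9) in this basis:

$$
\Sigma_q=\sum_{D,f}(-\lambda^2)^{-r}\lambda^{2+m+\tilde m}\,a_f a^*_{\tilde f}
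=\lambda^2\sum_{D,f}(-1)^r a_fa^*_{\tilde f}.
$$

Now $\tau_1=h_{-1}-h_{+1}$ and $\tau_3=-h_0$. The coefficient of $a_fa^*_{\tilde f}$ in $Q_O$ is therefore $+1$ for $m=\tilde m=\pm1$, and $-1$ for $(m,\tilde m)=(0,0)$ or $(\pm1,\mp1)$. These are all the possibilities, and in each the coefficient is $-(-1)^r$. Hence $\Sigma_q=-\lambda^2Q_O$. ∎

With all slots tagged, this is eq. (2). For $N=2$ it gives the $PP$ rate sum rules (iii)–(v) and the $PV$ rate sum rules (ii)–(vi) of Ref. [2]. The agreement is up to exact relations and the $D^0\to K^0\bar K^0$ rate, which is itself $\mathcal O(\varepsilon^2)$.

The theorem also holds for integrated rates. The number of orderings of a final state, times its identical particle symmetry factor, is the same for every term.

### 3.3 $D\to PPP$ Sum Rules

Let $P$ now be summed over $\pi^0,\eta,\eta'$, with each distinct final state counted once. Write $\Delta\Gamma(KX)=\Gamma(K_{\rm S}X)-\Gamma(K_{\rm L}X)$. Two of the four charge configurations give sum rules that are, to our knowledge, new. Their corrections are $\mathcal O(\varepsilon^2)$ relative to the SCS rates.

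**(i)** For $D^0$ decays,

$$
\Delta\Gamma(K\pi^+\pi^-)+\Delta\Gamma(KK^+K^-)
=\Gamma(P\pi^+\pi^-)+\Gamma(PK^+K^-)-\lambda^2\Gamma(PK^-\pi^+)-\frac{\Gamma(PK^+\pi^-)}{\lambda^2}.
$$

**(ii)** For $D^+$ and $D_s^+$ decays,

$$
W(D^+\to\pi^+)+W(D_s^+\to K^+)=\lambda^2\,W(D_s^+\to\pi^+)+\frac{W(D^+\to K^+)}{\lambda^2},
$$

where

$$
W(D\to T)=\Gamma(TPP)-\Delta\Gamma(KTP)+\Gamma(TK_{\rm S}K_{\rm S})-\Gamma(TK_{\rm S}K_{\rm L})+\Gamma(TK_{\rm L}K_{\rm L}).
$$

The first term of (i) involves the modes $D^0\to K_{\rm S,L}\pi^+\pi^-$, recently analyzed by BESIII [10].

The other two configurations are known. Three charged mesons give eq. (2). Three neutral mesons form CP eigenstates, and the sum rule then says that their contribution to the $D^0$ width difference is of second order [11].

Some $\eta'$ channels in (i) and (ii) are closed. They can be avoided if one is willing to count $\theta$ as $\mathcal O(\varepsilon)$. The proof applies to the octet alone, and replacing $\eta_8$ by $\eta$ then adds, through first order, only a spurion term proportional to ${\rm tr}(MX_j)$. Both sum rules then hold with $P=\pi^0,\eta$, and all their channels are open.

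## 4 Completeness

Only U-spin has been used so far. We now impose the full SU(3).

**Theorem 2.** *Take any number of distinguishable slots, with $\sin2\theta\neq0$ for each nonet and at most one slot untagged. Then:*

*(a) Every second order rate sum rule is a unique linear combination of the $\Sigma_q$, plus an exact sum rule.*

*(b) Every third order rate sum rule is exact.*

The number of independent non-exact sum rules is thus the sum of the coefficients of $z^0$ and $z^1$ in $(z^{-1}+1+z)^N$. This is $5$, $13$ and $35$ for $N=2,3,4$. The first value agrees with the five non-exact $PV$ sum rules found by direct computation in Ref. [2].

### 4.1 Decomposition by Strange Quarks

Call the row and column indices of $X_0,\dots,X_N$ *ends*. The column of $X_0$ is *pinned* to $u$. A mode in the basis $E_{ik}$ assigns a flavor to every other end.

Let $S$ be the set of strange ends of a mode, and let $b(S)$ be its number of rows minus its number of columns. Then $b=-m$. We call $S$ *balanced* if $b(S)=0$.

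For $v\in V_\infty$, let $v_S$ be its restriction to the modes with strange set $S$, and let $\mathcal T_S$ be the space of these restrictions. Inserting $M$ or $\mathbf 1-M$ at every end shows that $V_\infty=\bigoplus_S\mathcal T_S$.

Let slot 1 be the untagged slot, with row $x$ and column $y$. We abbreviate $R\cup\{x\}$ to $Rx$, and so on. A symmetric form on $V_\infty$ is *admissible* if

$$
C(v,w)=\sum_SC_S(v_S,w_S)+\sum_R\big[F_R(v_{Rx},w_{Ry})+F_R(w_{Rx},v_{Ry})\big], \tag{10}
$$

where $R$ is balanced and contains neither $x$ nor $y$. The pieces $F_R$ describe $K^0$–$\bar K^0$ interference. The form is exact precisely when all its pieces vanish. If no slot is untagged, everything referring to $x$ and $y$ is omitted.

Any combination of rates that weights $\eta$ and $\eta'$ equally is admissible. This is because their sum can be evaluated in the basis $(E_{uu}+E_{dd})/\sqrt2$, $E_{ss}$.

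The Lemma supplies two families of admissible second order sum rules.

- For balanced $S$, let $\mathcal M_S=Q_O$, where $O$ projects onto modes whose ends in $S$ are $d$ or $s$ and whose other ends are $u$.
- For $R$ as above, let $\mathcal K_R=Q_O$, where $O$ is $2|K_{\rm S}\rangle\langle K_{\rm S}|$ in slot 1, and requires the ends in $R$ to be $d$ or $s$ and the remaining ends to be $u$.

For balanced $S$, let $\ell_S$ evaluate an element of $\mathcal T_S$ with all nonstrange ends equal to $u$. Define $\ell_{Rx}$ and $\ell_{Ry}$ in the same way, except that the nonstrange end of slot 1 is $d$. Then

$$
\mathcal M_S=-\ell_S^2+\dots,\qquad \mathcal K_R=(\ell_{Rx}+\ell_{Ry})^2+\dots, \tag{11}
$$

where the omitted pieces have $S$ or $R$ replaced by a proper subset. These forms are therefore linearly independent on $V_\infty$.

**Proposition.** *Up to exact forms, every admissible second order sum rule is a linear combination of the $\mathcal M_S$ and $\mathcal K_R$. Every admissible third order sum rule is exact.*

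The proof is in Appendix A. Its main idea is that a single spurion can force any number of ends to be strange, if the quark lines joining them alternate between the amplitude and its conjugate.

### 4.2 Return to the Mass Basis

We now deduce Theorem 2. Let $C$ be a second order rate sum rule.

**Isoscalar mixing.** In each slot, trade the $\eta$ and $\eta'$ rates for their sum and their difference $\Omega$. Then

$$
C=\sum_B\Omega^{\otimes B}\otimes C^B,
$$

where $B$ is a set of slots and $C^B$ is admissible on the remaining slots. If $C^B$ is exact, so is the whole term, because $\eta$ and $\eta'$ are combinations of $\mathbf 1$ and $M$. Discard such terms, and suppose that a nonempty $B$ is maximal among those left.

Take $v$ to depend on the slots in $B$ only through the matrix product

$$
Y=\prod_{j\in B}\big(X_j-\tfrac13{\rm tr}X_j\big),
$$

and $w$ only through $\prod_{j\in B}{\rm tr}X_j$. In each such slot $v$ is a pure octet and $w$ a pure singlet. Only $\Omega$ connects these, with coefficient $-\sin2\theta$. By maximality, $C(v,w)$ is then a nonzero multiple of $C^B$, evaluated with

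$$
Y\propto\mathbf 1+\kappa M,\qquad \kappa=(-2)^{|B|}-1\ne0 .
$$

Thus $Y$ acts as an extra spurion at no cost in $\varepsilon$. We use it three times.

1. The factor ${\rm tr}(YM)$ gives $C^B(V_0,V_0)=0$.
2. Inserting $Y$ in any line of an unmarked diagram then gives $C^B(V_1,V_0)=0$.
3. Repeating this with one mark already present gives $C^B(V_2,V_0)=C^B(V_1,V_1)=0$.

By the Proposition, $C^B$ is exact, which is a contradiction. So $C$ equals the admissible form $C^\emptyset$ up to exact terms. This proves (b), and shows that on $V_\infty$

$$
C^\emptyset=\sum_Sc_S\mathcal M_S+\sum_Rk_R\mathcal K_R. \tag{12}
$$

**Neutral mesons.** Reverse the sign of $E_{uu}+E_{dd}$ in slot $j$, leaving the orthogonal states fixed. This map preserves $V_\infty$ and $C^\emptyset$, and exchanges $E_{uu}$ with $-E_{dd}$.

For $S$ disjoint from slot $j$, let $S^j$ be $S$ with both ends of that slot added. Subtract the transformed eq. (12) from the original. The result is an exact form, consisting of the $u\bar u$ rate minus the $d\bar d$ rate in slot $j$, multiplied by

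$$
\sum_S(c_S-c_{S^j})\mathcal M_S+\sum_R(k_R-k_{R^j})\mathcal K_R
$$

on the other slots. The second sum is absent for $j=1$.

Consider a maximal $R$ with a nonzero coefficient or, if there is none, a maximal $S$. Evaluate the corresponding piece $F_R$ or $C_S$ on diagrams with $\ell\neq0$ that join the row of slot $j$ to the pinned end. The $d\bar d$ term vanishes and the $u\bar u$ term does not, which contradicts exactness. Hence $c_S=c_{S^j}$ and $k_R=k_{R^j}$.

A slot is charged exactly when one of its two ends is $u$. The coefficients therefore depend only on $q$, and eq. (12) becomes

$$
C^\emptyset=\sum_qc_q\mathcal M_q+\sum_{q:\,q_1=0}k_q\mathcal K_q, \tag{13}
$$

where $\mathcal M_q$ and $\mathcal K_q$ are the sums over all sets with charges $q$. By the proof of Theorem 1, $\Sigma_q=-\lambda^2(\mathcal M_q-\mathcal K_q)$ if slot 1 is neutral and untagged. Otherwise $\Sigma_q=-\lambda^2\mathcal M_q$.

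**The untagged kaon.** It remains to show that $c_q+k_q=0$ when $q_1=0$. Let $R$ be the largest set occurring in $\mathcal K_q$. In the modes with strange set $Rx$, each slot holds a kaon or $s\bar s$. On these modes both sides of eq. (13) are weighted sums of the $|a|^2$.

Choose two diagrams that join $y$ to $h$, and whose other nonstrange lines together form one loop. That loop passes through the pinned end, so the product of the two diagrams is supported on the single mode defining $\ell_{Rx}$. This mode must then have the same weight on both sides of eq. (13), namely $c_q+k_q$. The same holds for the mode defining $\ell_{Ry}$.

These two modes differ only by $\bar K^0\leftrightarrow K^0$, and are CF and DCS respectively. An untagged slot weights their $|A|^2$ equally, so the weights of their $|a|^2$ are in the ratio $1:\lambda^4$. Since $\lambda^4\neq1$, we have $c_q+k_q=0$. Uniqueness follows from eq. (11). ∎

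### 4.3 A Third Order $D\to PV$ Sum Rule

Second order can be exceeded if one measures interference between modes with different strange sets. With ideal mixing, let $V_3=\phi-(\omega-\rho^0)/\sqrt2$, and define

$$
Z_0=K^+K^{*0},\quad Z_1=K^+V_3-\pi^+K^{*0},\quad Z_2=-K^+\bar K^{*0}-\pi^+V_3,\quad Z_3=\pi^+\bar K^{*0}.
$$

Conjugating both mesons of $Z_0$ by $\mathbf 1+tE_{sd}$ gives $\sum_kt^kZ_k$. The $Z_k$ therefore form a $U=3/2$ quartet, with squared norms $\binom3k$.

The operator $O=\sum_k(-1)^k|Z_k\rangle\langle Z_k|$ is orthogonal to every polynomial of degree at most two in $U_3$, so it is a pure $U=3$ tensor. Sum $G_O$ over $D^+$ and $D_s^+$ and over an orthonormal triplet of $h$. Both sums are U-spin invariant, and two spurions supply at most $U=2$. Hence

$$
\begin{aligned}
&|a(D_s^+\to Z_0)|^2-|a(D^+\to Z_1)|^2-\tfrac12|a(D_s^+\to Z_1)|^2\\
&\qquad=|a(D^+\to Z_3)|^2-|a(D_s^+\to Z_2)|^2-\tfrac12|a(D^+\to Z_2)|^2+\mathcal O(\varepsilon^3).
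\end{aligned} \tag{14}
$$

This is the Shmushkevich argument used in Ref. [1], applied to a two-meson multiplet. It needs relative phases only among modes with the same parent and the same Cabibbo order. These are accessible in principle through the common final states $K^+K^-\pi^+$, $K^+\pi^+\pi^-$, and through $\rho$–$\omega$ and $\omega$–$\phi$ interference.

## 5 Summary

We have obtained a second order rate sum rule, eq. (3), for $D$ decays to any number of mesons in the mass basis. It unifies the two-body results of Ref. [2] with the master sum rule of Ref. [1], and gives new three-body relations that involve no strong phases. For distinguishable nonets with at most one untagged slot, these sum rules exhaust the linear rate relations of broken SU(3), up to exact ones. No non-exact rate sum rule survives at third order.

Theorem 1 allows any number of untagged kaons, but we have not proved completeness when two or more slots are untagged. Theorem 2 also does not address nonlinear relations, or additional relations that may arise when $\theta$ is counted as $\mathcal O(\varepsilon)$. Finally, all these statements concern the spurion expansion, which is unreliable for channels near or beyond threshold.

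## Appendix A: Proof of the Proposition

### A.1 The Spaces $\mathcal T_S$

Call the ends outside $S$ *light*. For a matching $\sigma$ of light rows to light columns, let $\delta_\sigma$ be the corresponding product of Kronecker deltas. Let $[e]$ equal $1$ if the end $e$ is $d$, and $0$ if it is $u$. Restricting a diagram and using eq. (4) gives the following generators, up to sign.

- For $b(S)=0$ they are $\delta_\sigma$ and $[e]\delta_\sigma$. These arise when $h$ lies on a strange line or on a light line, respectively.
- For $b(S)=\pm1$ they are $[e]\delta_\sigma$, where $e$ is the light end joined to $h$ and $\sigma$ matches the others.

For $|b(S)|>1$ the space is zero. We need two facts.

**(α)** For balanced $S$, $\ker\ell_S$ is spanned by the $[e]\delta_\sigma$.

**(β)** $\ker\ell_{Rx}$ is spanned by the generators with $e\ne y$, and $\ker\ell_{Ry}$ by those with $e\neq x$.

In each case $\ell$ vanishes on the listed generators and equals one on the rest. It suffices to show that two unlisted generators related by a transposition differ by listed ones. For light rows $i,j$ and light columns $k,l$, set $\Delta^{kl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$. Then

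$$
\Delta^{kl}=([i]+[j])\,\Delta^{kl},\qquad [y]\Delta^{kl}+[k]\Delta^{ly}+[l]\Delta^{yk}=0 .
$$

The first identity holds because $\Delta^{kl}\ne0$ requires exactly one of $i,j$ to be $d$. It proves (α). The second is the expansion of a $3\times3$ determinant whose rows are labelled by the light flavors $d,i,j$, two of which must coincide. Together with its transpose, it proves (β).

### A.2 Chains

A *chain* for two diagrams $v,w$ is a sequence of ends $e_1,\dots,e_n$ with two properties. Consecutive ends are joined directly by a line of $v$ or of $w$, and the line of $v$ at $e_1$ is marked.

In a nonzero term of eq. (10), $e_1$ is strange in $v$, and strangeness propagates along the chain. A piece $C_{S'}$ therefore contributes only if $S'$ contains the whole chain. A piece $F_{R'}$ contributes only if $R'$ contains every $e_i$ preceding the first end of slot 1.

Define the *core* of $C_S$ to be $S\setminus\{x,y\}$, and that of $F_R$ to be $R$. Rank cores by size, with balanced cores ranked higher among those of equal size.

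Let $C$ be an admissible second order sum rule, and let $R$ be a highest ranked core with a nonzero piece. Below, $v$ has at most one mark and $w$ has none, so that $C(v,w)=0$ by eq. (7).

### A.3 Diagonal Pieces

Let $C_S$ have core $R$, with $|b(S)|\le1$ and $C_{S'}=0$ for all $S'\supsetneq S$. Assume one of the following:

1. $R$ is unbalanced.
2. $R$ is balanced and $S=Rxy$.
3. $S=R$, and $F_R$ is zero or absent.

List $S$ as $e_1,\dots,e_n$, alternating rows and columns, with the ends of slot 1 as late as possible. Give $w$ the lines $e_1e_2,\,e_3e_4,\dots$. Give $v$ the lines $e_2e_3,\,e_4e_5,\dots$, and mark its line at $e_1$. The only diagonal piece that can contribute is $C_S$.

No piece $F_{R'}$ contributes either.

- In case 1, $|b(R)|$ is $1$ or $2$. The part of the chain preceding slot 1 has $b=\pm1$ and omits at most one end of $R$. A balanced $R'$ containing it has $|R'|\geq|R|$, and so outranks $R$.
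- In case 2, $w$ joins $x$ to $y$, so it vanishes on every $R'x$ and $R'y$.
- In case 3, the chain requires $R'\supseteq R$.

Thus $C_S(v_S,w_S)=0$, however the diagrams are completed.

If $n$ is odd, join $e_1$ to $h$ in $v$, and $e_n$ to $h$ in $w$. As the remaining lines vary, $v_S$ and $w_S$ run independently over all generators. Hence $C_S=0$.

If $n$ is even, insert $h$ in a light line of $w$. By (α), the resulting $w_S$ span $\ker\ell_S$. In $v$, add the line $e_ne_1$ and insert $h$ either there or in a light line. The resulting $v_S$ span $\mathcal T_S$. For $S=\emptyset$ no chain is needed, and the first choice for $v$ is replaced by a factor ${\rm tr}(hM)$.

By symmetry, $C_S$ is then a multiple of $\ell_S^2$. It can be removed by subtracting a multiple of $\mathcal M_S$.

If $C$ has third order, $w$ may instead contain ${\rm tr}(hM)$. Then $w_S=\delta_\sigma$ is also allowed, and $C_S=0$.

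### A.4 Kaon Pieces

Suppose that $R$ is balanced and $C_{Rxy}=0$. List $R$ alternately as $e_1,\dots,e_n$, beginning with a column. Give $w$ the lines $e_1e_2,\dots,e_{n-1}e_n$. Give $v$ a marked line $xe_1$, the lines $e_2e_3,\dots$, and a line from $e_n$ to $h$. If $R=\emptyset$, the marked line joins $x$ directly to $h$.

Only pieces with core $R$ contribute, and $v$ requires $x$ to be strange. As the other lines of $v$ vary, we obtain

$$
C_{Rx}(t,w_{Rx})+F_R(t,w_{Ry})=0\qquad\text{for all }t\in\mathcal T_{Rx}. \tag{15}
$$

We complete $w$ in three ways, using (β).

| Ends of slot 1 joined to $h$ | $w_{Rx}$ | $w_{Ry}$ |
|---|---|---|
| $x$ only | spans $\ker\ell_{Rx}$ | $0$ |
| $y$ only | $0$ | spans $\ker\ell_{Ry}$ |
| both | $\ell_{Rx}=1$ | $\ell_{Ry}=-1$ |

The construction can be repeated with rows and columns exchanged. The first two completions then show that $C_{Rx}$, $C_{Ry}$ and $F_R$ are multiples of $\ell_{Rx}^2$, $\ell_{Ry}^2$ and $\ell_{Rx}\ell_{Ry}$. The third shows that the three coefficients are equal. These pieces therefore sum to $k(\ell_{Rx}+\ell_{Ry})^2$, and are removed by subtracting $k\mathcal K_R$.

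If $C$ has third order, we may also mark the line from $x$ to $h$ in the third completion. This sets $w_{Ry}=0$, and eq. (15) gives $k=0$.

### A.5 Conclusion

If $R$ is unbalanced, remove its pieces in order of decreasing $S$, using case 1 of Sec. A.3. If $R$ is balanced, apply case 2, then Sec. A.4, then case 3. When no slot is untagged, case 3 alone suffices.

By eq. (11), no subtraction restores a piece already removed. After finitely many steps all pieces vanish, which proves the first statement. For a third order sum rule, each step shows that the piece was already zero. Such a sum rule has no highest nonzero piece, and is therefore exact. ∎
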